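\documentclass[reprint,prl,twocolumn,amssymb,amsmath,floatfix]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Twelfth-Order QED Contribution to the Muon \boldmath{$g-2$}
from Factorization of Electron Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the QED prediction of the muon $g-2$ to the twelfth order.
A factorization of $1+a_\mu$ brings the light-by-light electron loops
under the control of the renormalization group. It fixes the three
highest powers of $\lambda=\frac23\ln(m_\mu/m_e)-\frac59$ in the sum of
all diagrams at every order. In particular,
$a_\mu^{(12)}=\frac12\lambda^5+23.3545\,\lambda^4+20.107\,\lambda^3
+O(\lambda^2)$.
It also gives a sum rule that expresses $a_\mu^{(12)}$ at the physical
masses through lower-order integrals and explicitly defined remainders.
We estimate these remainders but do not calculate them, and find
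$a_\mu^{(12)}=4190~(640)$ in units of $(\alpha/\pi)^6$.
The resulting contribution, $0.066~(10)\times10^{-11}$, replaces the
present $0.0~(1)\times10^{-11}$, which is the largest uncertainty of
$a_\mu(\text{QED})$ at a given value of $\alpha$.
\end{abstract}

\maketitle

The muon anomalous magnetic moment $a_\mu$ tests all sectors of the
standard model at once. After the final Fermilab measurement, its
experimental average is \cite{exp}
\begin{equation}
a_\mu(\text{exp})=116~592~071.5~(14.5)\times10^{-11}.
\label{exp}
\end{equation}
The sum of the QED, hadronic, and electroweak terms is \cite{WP25}
\begin{equation}
a_\mu(\text{SM})=116~592~033~(62)\times10^{-11}.
\label{SM}
\end{equation}

The QED term is known through the tenth order from the work of Aoyama,
Hayakawa, Kinoshita, and Nio \cite{AHKN}. Their eighth-order result has
since been checked by other methods \cite{Kurz15,Kurz16,Laporta17}, and
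the mass-independent tenth-order coefficient has been revised
\cite{Volkov,AHHN}. For the twelfth order they estimated one class of
diagrams at $0.08\times10^{-11}$. On this basis the current prediction
omits the term and assigns it an uncertainty of $0.1\times10^{-11}$
\cite{WP20,WP25}. This is five times the combined uncertainty of the
calculated coefficients.

When the external photon is not attached to an electron loop, the
logarithms of $m_\mu/m_e$ follow from the Callan-Symanzik equation
\cite{LdR}. Their twelfth-order form was given by Kataev and Starshenko
\cite{KS}, and was evaluated for the one-photon class in
Ref.~\cite{BCKS}. The dominant diagrams, however, are of the
light-by-light type, and their logarithms do not obey that equation.
Yelkhovsky and Milstein traced the extra logarithm to the polarization of
the vacuum by a static muon \cite{MY}. In heavy-particle effective theory
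it is an anomalous dimension of the magnetic operator \cite{GMPS,Grozin}.

In this letter we use that description to treat all twelfth-order
diagrams together. The factorization (\ref{RG}), the logarithms
(\ref{resum}) and (\ref{logs}), and the sum rule
(\ref{split})--(\ref{Vp}) are derived order by order in perturbation
theory. The value (\ref{result}) is not a complete six-loop calculation:
its uncertainty is an estimate of the remainders in the sum rule, not a
bound. All integrals used as input are taken from the literature.

We write
\begin{equation}
a_\mu(\text{QED})=\sum_{n\ge1}x^n a_\mu^{(2n)},\qquad x=\alpha/\pi,
\end{equation}
and define
\begin{equation}
L=\ln\frac{m_\mu}{m_e},\qquad \lambda=\frac23L-\frac59=2.998~844 .
\end{equation}
The known coefficients, with all three leptons included, are
\cite{AHKN,Laporta17,Volkov,AHHN}
\begin{align}
a_\mu^{(2)}&=0.5, & a_\mu^{(4)}&=0.765~857,\nonumber\\
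a_\mu^{(6)}&=24.050~510, & a_\mu^{(8)}&=130.878~(6),\nonumber\\
a_\mu^{(10)}&=750.01~(87).
\label{known}
\end{align}
The last value uses $A_1^{(10)}=5.89$ for the mass-independent part.
Below, $a_\mu$ means $a_\mu(\text{QED})$. The sign $\simeq$ denotes
equality at each order up to $m_e/m_\mu$ times powers of $L$.

Consider a vertex diagram with no muon or tau loop. When the open muon
line is erased, the internal photons and electron loops fall into
connected clusters. We call the diagram a \emph{web} if there is only one
cluster and the external photon is attached to it. The first web is the
sixth-order light-by-light diagram. Let $w=\sum_{n\ge3}w_nx^n$ be the
contribution of all webs to $a_\mu$, and define
$H=1+\sum_{n\ge1}H_nx^n$ by
\begin{equation}
1+a_\mu=(1+w)\,H .
\label{def}
\end{equation}
We shall show that
\begin{align}
H&\simeq1+h_1z+h_2z^2+\cdots,\nonumber\\
\frac{\partial}{\partial\lambda}\ln(1+w)
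&\simeq\gamma_3z^3+\gamma_4z^4+\cdots ,
\label{RG}
\end{align}
where $h_n$ and $\gamma_n$ do not depend on $m_e$. The running coupling
$z$ equals $x$ at $\lambda=0$ and satisfies
\begin{equation}
\frac{dz}{d\lambda}=b(z)
=z^2+\tfrac34z^3-\tfrac{121}{96}z^4+b_3z^5+b_4z^6+\cdots .
\label{beta}
\end{equation}
Here $b$ is the on-shell $\beta$ function in the variable $\lambda$, with
$b_3=-1.7135$ \cite{BKT} and $b_4=-1.04$ \cite{BCKS}.

To derive (\ref{RG}), we first isolate the webs with the replica method,
which we borrow from the theory of soft-gluon exponentiation
\cite{replica}. Take $N$ copies of the photon and electron fields, each
electron interacting with its own photon. Couple the muon to all $N$
photons with the same charge, omit muon and tau loops, and apply the
external field to copy 1. Every cluster that does not contain the
external photon then carries a factor $N$. The anomaly $a(N)$ of this
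theory is therefore a polynomial in $N$ at each order. The muon
counterterms vanish at $N=0$, and $a(0)=w$.

Next we integrate out momenta of order $m_\mu$ \cite{CL,Grozin}. What
remains at leading order is a static charge in $N$ copies of electron
QED. Let $\bar\alpha(\nu)$ be their $\overline{\text{MS}}$ coupling at
the scale $\nu$. A spin-dependent operator of order $1/m_\mu$ must
contract the muon spin $\bm\sigma$ with a gauge-invariant axial vector of
dimension at most two. The only such vectors are the magnetic fields
$\bm B_j$. Since the copies are equivalent, the spin Hamiltonian is
\begin{equation}
-\frac{e}{2m_\mu}\,C_N\,\bm\sigma\cdot\sum_{j=1}^N\bm B_j(0).
\end{equation}
The matching coefficient $C_N$ depends on $\bar\alpha(\nu)$ and
$m_\mu/\nu$, but not on $m_e$.

The spin splitting at order $1/m_\mu$ is the expectation value of this
operator in the presence of the static charge. That charge is a classical
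source, so the copies do not interact. Rotational invariance gives
$\langle\bm B_j(0)\rangle=0$ for $j\ne1$. For $j=1$,
$\langle e\bm B_1(0)\rangle$ is a multiple $S$ of the applied $e\bm B$,
where $S$ depends on neither $N$ nor $m_\mu$. Hence
$1+a(N)\simeq C_NS$ for every positive integer $N$. Both sides are
polynomials in $N$, so this also holds at $N=0$.

In physical QED, muon and tau loops change the matching coefficient to
some $C$, again independent of $m_e$. Their effect on the charge is
absorbed in $\bar\alpha$, and the other operators they induce are
suppressed by at least $1/m_\mu^2$. The factor $S$ is thus unchanged:
\begin{equation}
1+a_\mu\simeq C\,S,\qquad 1+w\simeq C_0\,S .
\end{equation}
It cancels in $H\simeq C/C_0$. It also drops out of
$\partial_\lambda\ln(1+w)\simeq\frac32\,\partial\ln C_0/\partial\ln m_\mu$.
These two quantities are therefore independent of $m_e$ at fixed
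$\bar\alpha(\nu)$ and $m_\mu$. Under such a variation of $m_e$ one has
$dx/d\ln m_e=\frac23b(x)$, by the definition of the on-shell $\beta$
function, and $d\lambda/d\ln m_e=-\frac23$. Both quantities are thus
annihilated by $\partial_\lambda-b(x)\partial_x$, so they are functions
of $z$ alone. This establishes (\ref{RG}).

The first coefficients in (\ref{RG}) are fixed by lower orders. We omit
tau loops in Eqs.~(\ref{hs})--(\ref{logs}). The mass-independent terms
are $A_1^{(4)}=-0.328~479$ and $A_1^{(6)}=1.181~241$. Electron vacuum
polarization adds $\frac13L-\frac{25}{36}$ at the fourth order and
$\frac29L^2-1.113~898\,L+1.566~016$ at the sixth \cite{Laporta93}.
Setting $\lambda=0$, that is $L=\frac56$, gives
\begin{equation}
h_1=\tfrac12,\quad h_2=-0.745~146,\quad h_3=1.973~330 .
\label{hs}
\end{equation}
The first two web coefficients are \cite{LR,Kurz15}
\begin{align}
w_3&\simeq\tfrac23\pi^2L-14.5525=\pi^2\lambda-9.0694,\nonumber\\
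w_4&\simeq\tfrac23\pi^2L^2
+\left(\tfrac43-\tfrac83\pi^2+\tfrac{8}{45}\pi^4-6\zeta_3\right)L
\nonumber\\
&\quad-\kappa L+\text{const}.
\label{w34}
\end{align}
The term with $\kappa=4.9348$ comes from Group IV(b) and is known
numerically. Differentiation gives $\gamma_3=\pi^2$ and
\begin{equation}
\gamma_4=2-\tfrac73\pi^2+\tfrac4{15}\pi^4-9\zeta_3-\tfrac32\kappa
=-13.274 .
\end{equation}

The eighth-order results of Refs.~\cite{Kurz15,Kurz16} provide three
checks. First, (\ref{RG}) requires the $L^2$ term of $w_4$ shown in
(\ref{w34}). Second, the product $h_1w_3$ in (\ref{def}) gives
$\frac13\pi^2L$, which is the logarithm found for Group IV(c). Third,
(\ref{RG}) predicts that the term of $H_4$ linear in $L$ has the
coefficient
\begin{equation}
\left[2H_3+H_2-\tfrac{121}{288}\right]_{L=0}=4.0515 .
\end{equation}
The published coefficients of Groups I, II, and III and of the muon
light-by-light loop in Group IV(a) add up to the same number.

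We now integrate the second line of (\ref{RG}) using $d\lambda=dz/b(z)$
and multiply by the first. This gives
\begin{align}
a_\mu&\simeq\tfrac12z+h_2z^2+h_3z^3
+\tfrac12\pi^2\left(1+\tfrac12z\right)(z^2-x^2)\nonumber\\
&\quad+\left(\tfrac13\gamma_4-\tfrac14\pi^2\right)(z^3-x^3)
-9.0694\,x^3+O(x^4),
\label{resum}
\end{align}
where $O(x^4)$ is taken at fixed $x\lambda$. Equation (\ref{resum})
contains the terms $\lambda^{n-1}$, $\lambda^{n-2}$, and $\lambda^{n-3}$
of $a_\mu^{(2n)}$ for every $n$.

Let $t_n(\lambda)$ be the coefficient of $x^6$ in
$z^n=\exp[\lambda b(x)\partial_x]\,x^n$. In agreement with
Ref.~\cite{KS},
\begin{align}
t_1&=\lambda^5+\tfrac{77}{16}\lambda^4-\tfrac{137}{32}\lambda^3
+\tfrac72\left(b_3-\tfrac{121}{128}\right)\lambda^2+b_4\lambda,
\nonumber\\
t_2&=5\lambda^4+\tfrac{47}{4}\lambda^3-\tfrac{47}{6}\lambda^2
+2b_3\lambda,\nonumber\\
t_3&=10\lambda^3+\tfrac{81}{8}\lambda^2-\tfrac{121}{32}\lambda,
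\nonumber\\
t_4&=10\lambda^2+3\lambda,\qquad t_5=5\lambda .
\label{t}
\end{align}
The coefficient of $x^6$ in $x^2z$ is $\lambda^3+O(\lambda^2)$. The sum
of all twelfth-order diagrams is therefore
\begin{align}
a_\mu^{(12)}&\simeq\tfrac12\lambda^5
+\left(\tfrac{77}{32}+5h_2+\tfrac52\pi^2\right)\lambda^4\nonumber\\
&\quad+\Big(-\tfrac{137}{64}+\tfrac{47}{4}h_2+10h_3\nonumber\\
&\qquad\quad+\tfrac{45}{8}\pi^2+\tfrac{10}{3}\gamma_4\Big)\lambda^3
+O(\lambda^2)\nonumber\\
&=\tfrac12\lambda^5+23.3545\,\lambda^4+20.107\,\lambda^3+O(\lambda^2).
\label{logs}
\end{align}
The terms with an explicit $\pi^2$ or $\gamma_4$ are absent from
Refs.~\cite{KS,BCKS}. Without them the coefficient of $\lambda^4$ would
be $-1.32$.

At the physical masses $\lambda$ is too small for the lower powers in
(\ref{logs}) to be neglected. We therefore derive a sum rule that also
uses the tenth-order results, with their full mass dependence and with
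tau loops restored. From (\ref{def}),
\begin{equation}
a_\mu^{(12)}=H_6+\left(\tfrac12w_5+H_2w_4+H_3w_3\right)+w_6 .
\label{split}
\end{equation}
The inverse of the map $x\mapsto z$ is obtained by reversing the sign of
$\lambda$. Expressing $H$ in powers of $z$ and taking the coefficient of
$z^6$, we find
\begin{equation}
H_6=-\sum_{n=1}^5t_n(-\lambda)H_n+r_H,\qquad r_H\simeq h_6 .
\label{H6}
\end{equation}
Thus the lower orders determine every leading-power logarithm of the
twelfth-order diagrams that are not webs.

To treat $w_6$, call a web a \emph{skeleton} if it has no photon
self-energy insertion. A skeleton of order $x^n$ has $n$ internal
photons, with virtualities $Q_i^2$. All webs are recovered by multiplying
each photon propagator by
$(1-xP-x^2P^{(2)}-x^3P^{(3)}-\cdots)^{-1}$, where $P$, $P^{(2)}$, and
$P^{(3)}$ are the one-, two-, and three-loop electron
vacuum-polarization functions. Let $\langle f\rangle_n$ be the sum of the
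skeletons of order $x^n$ with a weight $f(Q_1^2,\ldots,Q_n^2)$ inserted
in the integrand and in the counterterms. The sum rule uses only the
linearity of this operation.

Put $P_i=P(Q_i^2)$ and define
\begin{equation}
K=\prod_{i=1}^n\frac1{1-xP_i}=\sum_{j\ge0}x^jk_j(P),\quad
W_{nj}=\langle k_j(P)\rangle_n .
\end{equation}
Then $W_{nj}$ is the sum of the skeletons of order $x^n$ with $j$
one-loop insertions, and
\begin{align}
w_3&=W_{30},\qquad w_4=W_{31}+W_{40},\nonumber\\
w_5&=W_{32}+W_{41}+W_{50}+V,\nonumber\\
w_6&=W_{33}+W_{42}+W_{51}+W_{60}+V' .
\end{align}
The terms $V$ and $V'$ collect the webs that contain $P^{(2)}$ or
$P^{(3)}$. The integrals through the tenth order are listed in
Table~\ref{tab:in}.

\begin{table}[b]
\caption{Web integrals at the physical mass ratio. Diagram names follow
Ref.~\cite{AHKN}. The two starred entries are totals that also contain
diagrams with one electron loop and one muon loop; the text accounts for
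this.\label{tab:in}}
\begin{ruledtabular}
\begin{tabular}{llrl}
 & diagrams & value & Ref.\\ \hline
$W_{30}$ & sixth-order light-by-light & $20.9479$ & \cite{LR}\\
$W_{31}$ & IV(a), electron loops only & $116.7592$ & \cite{KN04}\\
$W_{32}$ & VI(a), electron loops only & $542.91$ & \cite{KN06}\\
$V$      & VI(b), electron loops only & $168.73$ & \cite{KN06}\\
$W_{40}$ & IV(b) & $-0.417$ & \cite{AHKN}\\
$W_{41}$ & VI(f), VI(i) & $-65.50^{*}$ & \cite{AHKN}\\
$W_{50}$ & VI(h), VI(j), VI(k) & $63.07^{*}$ & \cite{AHKN}
\end{tabular}
\end{ruledtabular}
\end{table}

The photon momenta in a web are spread between $m_e$ and $m_\mu$. We
therefore expand about an intermediate value $P=c$, following the idea of
Refs.~\cite{BLM,Neubert}. With $y=x/(1-cx)$ one has
$x/(1-xP)=y/[1-y(P-c)]$, and hence
\begin{equation}
\sum_jx^{n+j}W_{nj}=\sum_jy^{n+j}\langle k_j(P-c)\rangle_n .
\end{equation}
Substitute $x=y/(1+cy)$ and compare the coefficients of $y^6$. With
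$r_n=\langle k_{6-n}(P-c)\rangle_n$ for $n=3,4,5$, this gives
\begin{align}
W_{33}&=5cW_{32}-10c^2W_{31}+10c^3W_{30}+r_3,\nonumber\\
W_{42}&=5cW_{41}-10c^2W_{40}+r_4,\nonumber\\
W_{51}&=5cW_{50}+r_5 .
\label{mom}
\end{align}

The derivation of (\ref{RG}) also applies when all photon self-energy
insertions are deleted, in which case $b=0$. The logarithm of
$1+\sum_nW_{n0}x^n$ is then linear in $\lambda$ at leading power. Its
$x^6$ coefficient shows that
\begin{equation}
W_{60}=\tfrac12W_{30}^2+r_6 ,
\end{equation}
where $r_6$ contains at most a single logarithm.

It remains to reduce $V'$. For $Q^2\gg m_e^2$ one has
$P=\frac13\ln(Q^2/m_e^2)-\frac59$, and Eqs.~(25) and (26) of
Ref.~\cite{BCKS} can be written as
\begin{equation}
P^{(2)}=\tfrac34P+q,\qquad P^{(3)}=\tfrac38P^2+pP+p',
\label{asym}
\end{equation}
with $q=\zeta_3+\frac5{24}$, $p=\zeta_3-\frac{101}{96}$, and
$p'=-0.0447$. One insertion of this $P^{(2)}$ turns $K$ into
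$x^2[\frac34\partial_x+q(n+x\partial_x)]K$. For one insertion of
$P^{(3)}$ in the skeleton with $n=3$, we use
$\sum_iP_i^2=\frac12k_2+\frac14\sum_{i<j}(P_i-P_j)^2$. Collecting the
terms of order $x^6$ gives
\begin{align}
V'&=\tfrac{27}{16}W_{32}+(4q+p)W_{31}+3p'W_{30}\nonumber\\
&\quad+\tfrac34W_{41}+4qW_{40}+r_V .
\label{Vp}
\end{align}
The remainder $r_V$ consists of
$\frac3{32}\langle\sum_{i<j}(P_i-P_j)^2\rangle_3$ and of the departures
from (\ref{asym}) at $Q\sim m_e$.

Equations (\ref{split})--(\ref{Vp}) hold for any $c$. We choose the mean
of $P$ in the dominant skeleton, so that
$\langle k_1(P-c)\rangle_3=0$. We define a width $\sigma$ by
$\langle k_2(P-c)\rangle_3=6W_{30}\sigma^2$. Table~\ref{tab:in} gives
\begin{equation}
c=\frac{W_{31}}{3W_{30}}=1.857~93,\quad
\sigma^2=\frac{W_{32}}{6W_{30}}-c^2=0.868 .
\end{equation}
It also gives $w_4=116.342$ and $w_5=709.21$. From (\ref{known}) and
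(\ref{def}) we then obtain
\begin{align}
H_1&=0.5, & H_2&=0.765~86, & H_3&=3.1026,\nonumber\\
H_4&=4.062, & H_5&=-33.41 .
\end{align}
The factors $t_1(-\lambda),\ldots,t_5(-\lambda)$ are $181.57$, $27.324$,
$-167.294$, $80.934$, and $-14.994$. The terms of the sum rule are shown
in Table~\ref{tab:out}. Without the remainders they add up to $4192$,
with an integration error of about $15$ from the inputs.

\begin{table}[t]
\caption{Terms of the sum rule for $a_\mu^{(12)}$. The second column
follows from Eq.~(\ref{known}) and Table~\ref{tab:in}. The last column
contains estimates.\label{tab:out}}
\begin{ruledtabular}
\begin{tabular}{lrcr}
term & known part & remainder & size\\ \hline
$H_6$ & $-422.4$ & $r_H$ & $200$\\
products in (\ref{split}) & $508.7$ & & \\
$W_{33}$ & $2356.5$ & $r_3$ & $170$\\
$W_{42}$ & $-594.1$ & $r_4$ & $230$\\
$W_{51}$ & $585.9$ & $r_5$ & $470$\\
$W_{60}$ & $219.4$ & $r_6$ & $200$\\
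$V'$ & $1538.1$ & $r_V$ & $60$\\
starred inputs & & $r_*$ & $150$\\ \hline
total & $4192.1$ & & $640$
\end{tabular}
\end{ruledtabular}
\end{table}

We now estimate the remainders. This is the only step that is not a
derivation.

(i) The polynomials in $r_3$, $r_4$, and $r_5$ contain $10$, $10$, and
$5$ monomials. We assign each monomial the size $\sigma^{6-n}$, add them
coherently, and multiply by the weight of the skeleton. For $r_3$ this
gives $10W_{30}\sigma^3=170$. The value of $W_{40}$ is small because its
logarithm nearly cancels its constant, so for $r_4$ we use the
uncancelled weight $\kappa L=26$ and obtain $230$. For $r_5$ we combine
the weights $8.6$, $25.5$, and $97.1$ of the three sets in quadrature and
obtain $470$.

(ii) Each additional pair of Coulomb photons enhances a skeleton by
$\pi^2$ \cite{MY}. New single-loop skeletons of this kind occur only at
odd powers of $x$, and the iteration of the sixth-order one has been
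removed from $r_6$. We assign $200$ to $r_6$, twice the largest
tenth-order skeleton.

(iii) The lower-order analogues of (\ref{H6}) give $h_4\approx-10$ and
$h_5\approx10$. We assign $200$ to $r_H$, including its power
corrections.

(iv) At the tenth order, (\ref{asym}) gives
$V\approx\frac34W_{31}+3qW_{30}=176.2$, which is too large by $7.5$. One
more insertion multiplies this by about $4c$, so we assign $60$ to $r_V$.

(v) Let $\delta_4$ and $\delta_5$ be the parts of the starred entries
$W_{41}$ and $W_{50}$ that contain a muon loop. They belong to $H_5$.
Moving them there changes the total by $r_*=4.5\,\delta_4+5.2\,\delta_5$.
We allow $|\delta_4|=15$, a larger fraction than muon loops contribute to
Sets VI(a) and VI(b), and $|\delta_5|=25.5$, the whole of Set VI(j). In
quadrature this gives $150$.

Adding these estimates in quadrature, we arrive at
\begin{equation}
a_\mu^{(12)}=4190~(640),
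\label{result}
\end{equation}
which contributes $0.066~(10)\times10^{-11}$ to $a_\mu$.

The procedure can be tested one order lower. With only the results
through the eighth order, and with all remainders set to zero, it gives
\begin{equation}
w_5\approx6c^2W_{30}+4cW_{40}+\tfrac34W_{31}+3qW_{30}=607
\end{equation}
and $H_5\approx-43$. Adding $\frac12w_4+H_2w_3=74$ yields
$a_\mu^{(10)}\approx638$, compared with the true value $750$. The error
of $15\%$ matches the relative uncertainty in (\ref{result}), although
the test has no information on the width $\sigma$ or on Set VI(k).

The estimate of Ref.~\cite{AHKN} corresponds to
$W_{33}\sim10\lambda^3W_{30}$, or about $5400$ with $W_{30}\sim20$. We
find $W_{33}=2360~(170)$. The difference arises because the typical value
of $P$ is $c$ rather than $\lambda$, as Kinoshita and Nio had observed at
the tenth order \cite{KN06}. The classes omitted from that estimate
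supply more than $40\%$ of (\ref{result}).

To update $a_\mu(\text{QED})$ we use the two atomic-recoil values
\cite{Cs,Rb}
\begin{align}
\alpha^{-1}(\text{Cs})&=137.035~999~046~(27),\nonumber\\
\alpha^{-1}(\text{Rb})&=137.035~999~206~(11).
\end{align}
With the first, the sum through the tenth order in Ref.~\cite{WP20} is
$116~584~718.931~(30)\times10^{-11}$. The later revision of $A_1^{(10)}$
lowers it by $0.006\times10^{-11}$, and the use of $\alpha(\text{Rb})$
lowers it by a further $0.137\times10^{-11}$. Including (\ref{result}),
we obtain
\begin{align}
a_\mu(\text{QED,Cs})&=116~584~718~991~(19)(10)(23)\times10^{-14},
\nonumber\\
a_\mu(\text{QED,Rb})&=116~584~718~854~(19)(10)(9)\times10^{-14}.
\end{align}
The three uncertainties come from the coefficients through the tenth
order (mass ratios included), from (\ref{result}), and from $\alpha$. If
successive coefficients keep their ratio of five to six, the fourteenth
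order adds only $1\times10^{-14}$.

At a given $\alpha$, the uncertainty of $a_\mu(\text{QED})$ thus falls
from $0.102\times10^{-11}$ to $0.022\times10^{-11}$. The shift is far
below the hadronic uncertainty in (\ref{SM}) and leaves the agreement
with (\ref{exp}) unchanged. The QED prediction is now limited by the
disagreement between the two measurements of $\alpha$ and, after that, by
the numerical integration of the eighth-order term.

\end{document}
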